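\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newcommand{\A}{\mathbf A}\newcommand{\C}{\mathbf C}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}\newcommand{\J}{\mathbb J}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\sU}{\mathscr U}\newcommand{\sZ}{\mathscr Z}
\newcommand{\p}{\mathfrak p}\newcommand{\fd}{\mathfrak d}
\newcommand{\bj}{\mathbf j}\newcommand{\sw}{\mathsf w}\newcommand{\sd}{\mathsf d}
\newcommand{\usw}{\underline{\mathsf w}}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Crit}{Crit}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ev}{Ev}\DeclareMathOperator{\Kos}{Kos}
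\DeclareMathOperator{\Tay}{Tay}
\newtheorem{thmintro}{Theorem}\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On $p$-adic $L$-functions for arbitrary refinements of\\ symplectic representations of $\GL(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_{2n}$ of symplectic type over a number field, and let $p$ be any prime. For every refinement of $\pi$ along the $(n,n)$-parabolic, we prove that there is a distribution of the expected growth interpolating all standard critical $L$-values of $p$-power conductor, with the Coates--Perrin-Riou factors at both $p$ and $\infty$. We allow arbitrary ramification at $p$, and the refinement need not be regular, spin or non-critical. We also determine, over every number field, the exact order of growth below which interpolation characterises a distribution. As an application, we obtain non-vanishing of central twists at primes of slope less than $1$.
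\end{abstract}

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

Following Coates--Perrin-Riou and Panchishkin \cite{CPR,Pan}, one asks three things of a $p$-adic $L$-function:
\begin{enumerate}[(I)]
\item it should exist for each refinement at $p$, with growth governed by the slope;
\item it should interpolate critical values, modified by prescribed factors at $p$ and $\infty$ and divided by a period depending only on a sign;
\item these properties should characterise it when the slope is small.
\end{enumerate}
We study these questions for regular algebraic cuspidal automorphic representations $\pi$ of $\GL_{2n}$ of symplectic type (\emph{RASCARs}) over a number field $F$. Williams \cite[Thm.~A]{Wil} proved (I), and (II) apart from the factor at $\infty$, under four hypotheses: $\pi$ is spherical above $p$, and the refinement is regular, spin and non-$Q$-critical. We prove (I) and (II) with none of these hypotheses, and find the threshold in (III).

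\subsection{Main results}

Let $\Sigma$ be the set of embeddings $F\hookrightarrow\C$. Fix an isomorphism $i_p:\C\cong\overline\Q_p$ and use it to identify these fields. It partitions $\Sigma$ into sets $\Sigma(\p)$, for $\p|p$. Let $\varpi_\p$ be a uniformiser of $F_\p$, let $q_\p$ be the norm of $\p$, and normalise the valuation $v_\p$ on $\overline\Q_p$ by $v_\p(\varpi_\p)=1$. Let $\psi$ be the character of $F\backslash\A_F$ with $\psi_\infty(x)=\exp(2\pi\mathrm i\,\mathrm{Tr}\,x)$.

Let $\pi$ be a RASCAR of weight $\lambda=(\lambda_{\sigma,1}\ge\dots\ge\lambda_{\sigma,2n})_{\sigma\in\Sigma}$, and set
\[
k_\sigma=\lambda_{\sigma,n}-\lambda_{\sigma,n+1},\qquad
\J=\{\bj\in\Z^\Sigma:-\lambda_{\sigma,n}\le j_\sigma\le-\lambda_{\sigma,n+1}\text{ for all }\sigma\}.
\]
As in \cite{Wil}, let $\Crit_p(\pi)$ be the set of \emph{standard critical} characters at $p$: the algebraic Hecke characters $\chi$ unramified outside $p\infty$ whose infinity type $\bj$ lies in $\J$. Each has a sign $\epsilon_\chi$, and a $p$-adic avatar $\chi_{[p]}$ on the Galois group $\Gal_p$ of the maximal abelian extension of $F$ unramified outside $p\infty$. Write $L(\pi,\chi)=L(\pi\times\chi,\frac12)$, where the Euler product runs over all finite places.

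Let $Q$ be the upper triangular $(n,n)$-parabolic. A \emph{$Q$-refinement} $\tilde\pi$ of $\pi$ is a choice, for each $\p|p$, of an irreducible subquotient $\rho_\p\otimes\rho'_\p$ of the normalised Jacquet module of $\pi_\p$ along $Q$. Let $\omega_{\rho_\p}$ be the central character of $\rho_\p$, let $t_\p=\diag(\varpi_\p1_n,1_n)$, and put
\[
\alpha_\p=q_\p^{n^2/2}\omega_{\rho_\p}(\varpi_\p),\qquad
\alpha_\p^\circ=\lambda(t_\p)\alpha_\p,\qquad h_\p=v_\p(\alpha_\p^\circ).
\]
We call $h_\p$ the \emph{slope}. The Coates--Perrin-Riou factors are
\[
e_\p(\chi_\p)=\frac1{\gamma(\rho_\p\times\chi_\p,\psi_\p,s)\,L(\pi_\p\times\chi_\p,s)}\bigg|_{s=1/2},
\qquad
e_\infty(\bj)=\prod_{\sigma\in\Sigma}\prod_{i=1}^n\frac{\Gamma(m_{\sigma,i})}{(2\pi\mathrm i)^{m_{\sigma,i}}},
\]
where $\gamma$ is the Godement--Jacquet factor and $m_{\sigma,i}=\lambda_{\sigma,i}+j_\sigma+n+1-i$. The first is always finite (Lemma \ref{lem:poly}).

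\begin{thmintro}\label{thm:A}
Let $\pi$ be a RASCAR over any number field, $p$ any prime, and $\tilde\pi$ any $Q$-refinement. Fix a period $\Omega_\pi^\epsilon\in\C^\times$ for each sign $\epsilon$. There is a locally analytic distribution $L_p(\tilde\pi)$ on $\Gal_p$, valued in a finite extension of $\Q_p$, such that:
\begin{enumerate}[(a)]
\item for every $\chi\in\Crit_p(\pi)$, of infinity type $\bj$,
\[
\int_{\Gal_p}\chi_{[p]}\,dL_p(\tilde\pi)=e_\infty(\bj)\prod_{\p|p}e_\p(\chi_\p)\cdot\frac{L(\pi,\chi)}{\Omega_\pi^{\epsilon_\chi}};
\]
\item $L_p(\tilde\pi)$ has growth $(h_\p)_{\p|p}$ (Definition \ref{def:growth}).
\end{enumerate}
\end{thmintro}

Condition (b) is the growth condition of \cite{Wil}. The truth of the theorem is insensitive to the choice of the finitely many periods; by \cite{JLST} they can be chosen to make the right side of (a) algebraic. When $\pi$ is spherical above $p$, Tate's formulae turn $\prod e_\p$ into the Gauss sums and Euler factors of \cite[Thm.~A]{Wil}, up to a constant, the sign $\chi_\infty(-1)^n$ and a translation on $\Gal_p$. The period in that theorem is allowed to vary with $\bj$.

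Growth $(h_\p)$ implies order $\sum h_\p$ in the usual sense. Unicity was left open in \cite[\S7.4]{Wil} for fields that are neither totally real nor imaginary quadratic.

\begin{thmintro}\label{thm:B}
Put $d=1+\min_\sigma k_\sigma$ if $F$ is totally real or CM and satisfies Leopoldt's conjecture at $p$. In all other cases put $d=1$. For $h\ge0$, distributions of order $h$ on $\Gal_p$ are determined by their values on $\Crit_p(\pi)$ if and only if $h<d$.
\end{thmintro}

So (a) and (b) determine $L_p(\tilde\pi)$ when $\sum h_\p<d$. If $F$ has one prime above $p$, they do so only then. Outside this range Theorem \ref{thm:A} is an existence theorem: we do not claim that our distribution is canonical, or that it agrees with the one in \cite{Wil}. We do not treat the non-standard critical ranges.

The proof rests on a dichotomy at each $\p|p$.
\begin{enumerate}[(1)]
\item If $h_\p<\sum_{\sigma\in\Sigma(\p)}(k_\sigma+2)$, integrality of Hecke operators forces the Shalika functional to be non-zero on the open Bruhat cell. This gives a $U_\p$-eigenvector whose twisted zeta integrals equal $e_\p$.
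\item If $h_\p\ge\sum_{\sigma\in\Sigma(\p)}(k_\sigma+1)$, no eigenvector is needed. We realise $e_\p$ one conductor at a time, and the permitted growth absorbs the denominators created by separating conductors.
\end{enumerate}
These ranges cover all slopes. The remaining difficulty is that at critical slope the class of $\pi$ need not lift to overconvergent cohomology. We work instead with cochains and a Koszul complex. This lifts the classical modular symbols from $\Gal_p$ to a product of local unit groups, where they can be extended one prime at a time.

\subsection{Application: central twists}

\begin{corintro}
Let $\pi$ be a unitary RASCAR with $\lambda_{\sigma,n}>0$ for all $\sigma$, having a $Q$-refinement with $h=\sum h_\p<1$. Then $L(\pi\times(\chi\circ N_{F/\Q}),\frac12)\neq0$ for infinitely many Dirichlet characters $\chi$ of $p$-power conductor, and for all but finitely many if $h=0$.
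\end{corintro}

\begin{proof}
We adapt \cite[\S4.4]{DJR}. Push $L_p(\tilde\pi)$ forward to a distribution $\mu$ of order $h$ on $\Z_p^\times$. By purity, the parallel types $j=0,1$ lie in $\J$. The value of $\mu$ at $\chi x^1$ is non-zero for highly ramified $\chi$: each $e_\p$ is then an inverse $\varepsilon$-factor, and the Euler product converges absolutely at $\frac32$. If $h=0$, apply Weierstrass preparation on each component of the character space. In general, suppose almost all central values vanish. For $y\ne1$ close to $1$, the distribution $([y]-1)\mu$ then kills all finite order characters. It has order less than $1$, so it is zero, contradicting its values at $j=1$.
\end{proof}

\subsection{Relation to earlier work}

Over totally real fields, ordinary $p$-adic $L$-functions for RASCARs were constructed in \cite{AG,Geh,DJR}, and non-critical finite slope ones in \cite{BDW,BDGJW}. Dimitrov--Jorza \cite{DJ} allow parahoric level, for regular non-critical refinements. Besides \cite{Wil}, the closest work is that of Liu--Sun \cite{LS}, who treat the nearly ordinary case with the expected factors at $p$ and $\infty$. For non-spin refinements, the twisted zeta integral of an eigenvector is expected to vanish \cite{BGW}; case (2) above avoids this integral.

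Several of our tools come from these and related papers. The twisted cycles and branching vectors are those of \cite{DJR,BDW,Wil}. The open cell was used by Spie\ss\ \cite{Spi} and Gehrmann \cite{Geh}, and our Koszul complex plays the part of their $p$-arithmetic cohomology. Open orbits produce $\gamma$-factors in \cite{LS,JLST}, and the orbit analysis in Lemma \ref{lem:open} is of the kind made in \cite{AG,Mat}. The archimedean period relations are due to Jiang--Sun--Tian \cite{JST} and Jiang--Liu--Sun--Tian \cite{JLST}. We need them in an exact normalisation, and give a short direct proof. Lemma \ref{lem:extend} is a version of the method of Amice--V\'elu and Vishik \cite{AV,Vis} (see also \cite{Loe}). The shortage of algebraic characters behind Theorem \ref{thm:B} was pointed out in \cite{BW}.

\section{Preliminaries}

\subsection{Notation}
Let $G=\mathrm{Res}_{F/\Q}\GL_{2n}$, with centre $Z$. Write $Q=HN$, and let $\overline Q$ be the opposite parabolic. For $a=(a_1,a_2)\in H$ and $X\in\mathrm M_n$, put
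\[
\nu(a)=\det a_1/\det a_2,\qquad u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.
\]
Let $\cO_p=\cO_F\otimes\Z_p$. We use multi-indices $\beta=(\beta_\p)$, so that $\varpi^\beta=\prod\varpi_\p^{\beta_\p}$, and likewise for $t$, $q$ and $\alpha^\circ$. The $p$-adic absolute value is $|\cdot|_p$, and $|\cdot|$ is the local or adelic modulus. The coefficient field $E/\Q_p$ is finite, and is enlarged when necessary.

For $\bj\in\Z^\Sigma$, write $x^\bj=\prod\sigma(x)^{j_\sigma}$. A Hecke character $\chi$ has infinity type $\bj$ and sign $\epsilon_\chi$ if $\chi_\infty(x)=\epsilon_\chi(x)x^\bj$, where $\epsilon_\chi$ is a character of $\pi_0(F_\infty^\times)$. Then $\chi_{[p]}(x)=\chi(x)x_\infty^{-\bj}x_p^\bj$. We write $c(\chi)=(c(\chi_\p))_\p$ for the conductor exponents at $p$.

\subsection{RASCARs and zeta integrals}
Each $\pi_v$ has a non-zero Shalika functional $\Lambda_v$. This transforms under $\cS=\{\diag(y,y)u(X)\}$ by $\eta(\det y)\psi(\tr X)$, where $\eta$ is an algebraic Hecke character, of infinity type $\usw=(\sw_\sigma)$ say. There is $\sw\in\Z$ with
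\begin{equation}\label{eq:pure}
\lambda_{\sigma,i}+\lambda_{\sigma,2n+1-i}=\sw_\sigma,\qquad\lambda_{\sigma,i}+\lambda_{\bar\sigma,2n+1-i}=\sw
\end{equation}
(see \cite[\S2.3]{Wil}). Put $\tilde\chi(a)=\chi(\nu(a))\eta(\det a_2)^{-1}$, and define $\tilde\chi_{[p]}$ in the same way from $\chi_{[p]}$ and $\eta_{[p]}$. For $\varphi\in\pi_v$, set
\[
W_\varphi(g)=\Lambda_v(\diag(g,1)\varphi),\qquad
Z_v(\varphi,\chi_v,s)=\int_{\GL_n(F_v)}W_\varphi(g)\chi_v(\det g)|\det g|^{s-1/2}dg.
\]

\begin{theorem}[{\cite[Props.~2.3, 3.1, 3.2]{FJ}}]\label{thm:FJ}
\leavevmode
\begin{enumerate}[(i)]
\item The ratio $Z_v(\varphi,\chi_v,s)/L(\pi_v\times\chi_v,s)$ is entire. If $v$ is finite, then for each $\chi_v$ some $\varphi$ makes it identically $1$. For $\chi_v=1$ we fix such a vector $\varphi_v^{\rm FJ}$, spherical for almost all $v$.
\item For a factorisable $\varphi\in\pi$, the integral of $\varphi\tilde\chi$ over $Z(\A)H(\Q)\backslash H(\A)$ is a fixed non-zero multiple of the value at $s=\frac12$ of the continuation of $\prod_vZ_v(\varphi_v,\chi_v,s)$.
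\end{enumerate}
\end{theorem}

Let $Z_v^\circ(\varphi,\chi_v)$ be the value at $s=\frac12$ of the ratio in (i). For $a\in H(F_v)$ we have
\begin{equation}\label{eq:equiv}
Z_v^\circ(a\varphi,\chi_v)=\tilde\chi_v(a)^{-1}Z_v^\circ(\varphi,\chi_v).
\end{equation}

\subsection{Coefficient modules}
Let $\tau$ be the algebraic representation of $\mathrm{Res}_{F/\Q}\GL_n$ of highest weight $(\lambda_{\sigma,1},\dots,\lambda_{\sigma,n})_\sigma$. By \eqref{eq:pure}, the $H$-representation of highest weight $\lambda$ is $\mathrm{End}(\tau)$, with action $a\cdot A=(\det a_2)^{\usw}\tau(a_1)A\tau(a_2)^{-1}$. The $G$-representation $V_\lambda$ is its algebraic induction from $\overline Q$. Restricting to $N$, we view $v\in V_\lambda$ as an $\mathrm{End}(\tau)$-valued polynomial on $\mathrm M_n$, with
\[
(u(Y)v)(X)=v(X+Y),\qquad(av)(X)=a\cdot v(a_1^{-1}Xa_2).
\]
For each $\bj\in\J$, the character $\nu(a)^{-\bj}(\det a_2)^{\usw}$ of $H$ occurs in $V_\lambda$ (\cite[Prop.~6.3.1]{GR}, applied at each embedding). An eigenvector is scalar at $X=1$ by Schur's lemma, so it is a multiple of
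\[
v_\bj(X)=(\det X)^\bj\tau(X).
\]
Let $\cW$ be the span of the functions $x^\bj$, $\bj\in\J$. For $P\in\cW$, we thus have an element $v[P]\in V_\lambda$ given by $v[P](X)=P(\det X)\tau(X)$. The map $P\mapsto v[P]$ is $H$-equivariant for the action
\begin{equation}\label{eq:action}
(aP)(x)=(\det a_2)^{\usw}P(\nu(a)^{-1}x).
\end{equation}

Fix a $\GL_n(\cO_p)$-stable lattice in $\tau$. Let $V_\lambda^\circ\subset V_\lambda(E)$ be the lattice of those $v$ whose values on $\mathrm M_n(\cO_p)$ preserve it. This is stable under the parahoric subgroup of type $Q$. It is also stable under $\lambda(t_\p)t_\p^{-1}$, which sends $v(X)$ to $v(\varpi_\p X)$.

Put $l_{\sigma,i}=\lambda_{\sigma,i}+n+\frac12-i$. The next inequality goes back to Hida (cf.\ \cite[\S1.2]{LS}).

\begin{lemma}\label{lem:hida}
If $\rho_1\otimes\rho_1'$ is an irreducible subquotient of the normalised Jacquet module of $\pi_\p$ of type $(m,2n-m)$, then
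\[
v_\p(\omega_{\rho_1}(\varpi_\p))+\sum_{\sigma\in\Sigma(\p)}\sum_{i\le m}l_{\sigma,i}\ge0.
\]
For $\rho_1=\rho_\p$ the left side is $h_\p$, so $h_\p\ge0$.
\end{lemma}

\begin{proof}
Let $t'=\diag(\varpi_\p1_m,1_{2n-m})$. By Jacquet's lemma, $q_\p^{m(2n-m)/2}\omega_{\rho_1}(\varpi_\p)$ is an eigenvalue of $[K't'K']$ on $\pi_f^{K'}$ for a suitable level $K'$. It therefore occurs in cohomology with coefficients in $V_\lambda^\vee$. The operator $\lambda(t')t'^{-1}$ preserves any $G(\Z_p)$-stable lattice of $V_\lambda$ that is the sum of its weight spaces. So $\lambda(t')[K't'K']$ acts on integral cohomology and has integral eigenvalues.
\end{proof}

\subsection{Growth conditions}
Let $\mathscr G$ be $\Gal_p$ or $1+\varpi^r\cO_p$, and let $\beta\ge1$ (respectively $\beta\ge r\ge1$). Let $\cA_\beta(\mathscr G)$ be the space of functions $f$ such that, for every $x\in\mathscr G$, the function $z\mapsto f(x(1+\varpi^\beta z))$ lies in the Tate algebra in $\Z_p$-coordinates on $\cO_p$. Let $\|f\|_\beta$ be the supremum of the Gauss norms of these functions. We write $\|f\|_\infty$ for the supremum of $|f|_p$.

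\begin{definition}\label{def:growth}
A distribution $\mu$ has \emph{growth} $(h_\p)$ if there is $C$ such that
\[
|\mu(f)|_p\le C\prod_\p|\varpi_\p|_p^{-h_\p\beta_\p}\,\|f\|_\beta
\]
for all $\beta$ and all $f\in\cA_\beta$. It has \emph{order} $h$ if $|\mu(f)|_p\le Cp^{hm}\|f\|_\beta$ whenever $\varpi^\beta\cO_p=p^m\cO_p$.
\end{definition}

\section{Local test data}

In \S\S\ref{sec:twisted}--\ref{sec:any} we fix $\p|p$ and drop it from the notation. Sums over $\sigma$ run over $\Sigma(\p)$, and $\fd$ is the different.

\subsection{Twisted zeta integrals}\label{sec:twisted}

\begin{lemma}\label{lem:poly}
On the characters $\chi$ with a given restriction to $\cO^\times$, the function $e(\chi)$ is a Laurent polynomial in $\chi(\varpi)$.
\end{lemma}

\begin{proof}
As $\pi$ is generic, $\pi=\Delta_1\times\dots\times\Delta_m$ with each $\Delta_i$ essentially square-integrable. By the geometric lemma, $\rho$ is a subquotient of some $\Delta_1'\times\dots\times\Delta_m'$, where $\Delta_i'$ is attached to an upper part, possibly empty, of the segment of $\Delta_i$ \cite[\S9]{Zel}. Hence $\gamma(\rho\times\chi)=\prod\gamma(\Delta_i'\times\chi)$. The $L$-factor of a segment is that of its top member. So the only possible poles of $\gamma(\rho\times\chi)^{-1}$, those of $\prod L(\Delta_i'\times\chi,s)$, are cancelled on dividing by $L(\pi\times\chi,s)=\prod L(\Delta_i\times\chi,s)$.
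\end{proof}

Let $\Gamma(r)\subset\GL_{2n}(\cO)$ be the principal congruence subgroup of level $\p^r$, and put
\[
K(r)=t^{-r}\Gamma(r)t^r,\qquad g_\beta=u(-1_n)t^\beta,\qquad U=\sum_{X\in\mathrm M_n(\cO/\p)}u(X)t.
\]
Then $K(r)$ lies in the parahoric, $g_rK(r)g_r^{-1}=\Gamma(r)$, and $U$ is the Hecke operator $[K(r)tK(r)]$. By the Iwahori factorisation, a vector fixed by $N(\cO)$ is fixed by $K(r)$ for all large $r$.

\begin{definition}
A \emph{test datum} is a pair $(\varphi,r)$ with $r\ge\max(1,c(\eta))$ and $\varphi\in\pi^{K(r)}$. Its \emph{local factor} is
\[
z_{\varphi,r}(\chi)=(q^{n^2}/\alpha)^\beta Z^\circ(g_\beta\varphi,\chi),\qquad\beta=\max(r,c(\chi)).
\]
\end{definition}

\begin{lemma}\label{lem:GJ}
Suppose $W_\varphi(g)=|\det g|^{n/2}\xi(g)\Psi(g)$, where $\xi$ is a matrix coefficient of $\rho$ with $\xi(1)=1$, and $\Psi$ is supported on $\mathrm M_n(\fd^{-1})$ and invariant under translation by $\mathrm M_n(\p\fd^{-1})$. There are $C\ne0$ and $\beta_0$ such that, for all $\chi$ and all $\beta\ge\max(\beta_0,c(\chi))$,
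\[
(q^{n^2}/\alpha)^\beta Z(g_\beta\varphi,\chi,s)=C\,\Psi(b1_n)\,\gamma(\rho\times\chi,\psi,s)^{-1}.
\]
Here $b\in\fd^{-1}/\p\fd^{-1}$ is defined by $\chi(1+\varpi^\beta y)=\psi(by)$ for $y\in\p^{-1}$. It is non-zero exactly when $c(\chi)=\beta$.
\end{lemma}

\begin{proof}
We have
\[
W_{g_\beta\varphi}(g)=\psi(-\tr g)W_\varphi(\varpi^\beta g)=\alpha^\beta|\det g|^{n/2}\xi(g)\Psi_\beta(g),
\]
where $\Psi_\beta(g)=q^{-n^2\beta}\psi(-\tr g)\Psi(\varpi^\beta g)$. Thus $\alpha^{-\beta}Z(g_\beta\varphi,\chi,s)$ is a Godement--Jacquet integral. For the Fourier transform with kernel $\psi(\tr XY)$, we have $\widehat\Psi_\beta(X)=\widehat\Psi(\varpi^{-\beta}(X-1))$, and $\widehat\Psi$ is supported on $\mathrm M_n(\p^{-1})$.

Choose $\beta_0\ge2$ with $\xi=1$ on $1+\mathrm M_n(\p^{\beta_0-1})$. The local functional equation \cite[Thm.~3.3]{GJ} gives
\[
\gamma(\rho\times\chi,\psi,s)\,\alpha^{-\beta}Z(g_\beta\varphi,\chi,s)
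=Cq^{-n^2\beta}\int\widehat\Psi(Y)\chi^{-1}(\det(1+\varpi^\beta Y))\,dY,
\]
where $C$ compares Haar measures. On the support of $\widehat\Psi$ we have $\det(1+\varpi^\beta Y)\equiv1+\varpi^\beta\tr Y\bmod\p^\beta$. The character in the integral is therefore $\psi(-b\tr Y)$, and Fourier inversion finishes the proof.
\end{proof}

\subsection{Small slope}

The quantities $\alpha$ and $e$ depend only on the cuspidal support of $\rho$, and the Jacquet module is a direct sum over cuspidal supports. We may therefore assume that $\rho\otimes\rho'$ is a submodule. Second adjointness \cite{Ber} then gives a surjection
\[
I=\mathrm{Ind}_{\overline Q}^G(\rho\otimes\rho')\longrightarrow\pi
\]
from the normalised induction. Pull $\Lambda$ back to $I$. Let $I_0=C_c^\infty(\mathrm M_n(F))\otimes\rho\otimes\rho'$ be the space of sections supported in the open cell $\overline QN$.

\begin{lemma}\label{lem:open}
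If $\Lambda$ vanishes on $I_0$, then $h\ge\sum_\sigma(k_\sigma+2)$.
\end{lemma}

\begin{proof}
View $I$ as the sections of an equivariant sheaf on the Grassmannian of $n$-planes $P$ in $\mathbb V=F^n\oplus F^n$. The fibre at $P$ is the representation $\rho|\det|^{-n/2}\otimes\rho'|\det|^{n/2}$ of $\GL(\mathbb V/P)\times\GL(P)$.

There are finitely many $\cS$-orbits. Each contains a plane $P=A\oplus B$, with $A$ in the first copy of $F^n$ and $B$ in the second. Put $m=\dim A$; the open cell is the orbit with $m=0$. The stabiliser is
\[
\cS_P=\{\diag(y,y)u(X):yA=A,\ yB=B,\ XB\subset A\}.
\]
Filter $I$ by orbits and apply Frobenius reciprocity \cite{BZ}. As $\Lambda|_{I_0}=0$, for some $P$ with $m\ge1$ the fibre carries a non-zero functional $\phi$ that transforms under $\cS_P$ by the Shalika character times $|\det\mathrm{Ad}_{\mathrm{Lie}\,\cS_P}|$.

If $XB=0$ and $\mathrm{im}\,X\subset A$, then $u(X)$ acts trivially on the fibre. All such $X$ must therefore have trace zero, which forces $A\subset B$. Write $B=A\oplus A'$ and $F^n=B\oplus D$. Then $\dim A'=n-2m$, $\dim D=m$, and $\mathbb V/P=A'\oplus D\oplus D$.

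For $Y\in\Hom(D,A')$, the elements $\diag(1+Y,1+Y)$ and $u(Y)$ act trivially on $P$ and fix $\phi$. On $\mathbb V/P$ they generate the unipotent radical of the stabiliser of $A'$. So $\phi$ factors through the Jacquet module of $\rho$ of type $(n-2m,2m)$.

Let $y$ act by $\varpi$ on $D$ and by $1$ on $B$. Then $\diag(y,y)$ acts trivially on $P$, and as $\diag(1_{n-2m},\varpi1_{2m})$ on $\mathbb V/P$. The twist $|\det|^{-n/2}$ contributes $q^{mn}$, and normalising the Jacquet module contributes $q^{m(n-2m)}$. Their product equals the modulus $q^{2m(n-m)}$, which comes from the two copies of $\Hom(D,B)$ in $\mathrm{Lie}\,\cS_P$. Hence the normalised Jacquet module of $\rho$ has a constituent $\rho_1\otimes\rho_2$ with $\omega_{\rho_2}(\varpi)=\eta(\varpi)^m$. In particular,
\[
\omega_\rho(\varpi)=\omega_{\rho_1}(\varpi)\eta(\varpi)^m.
\]
As $\eta_{[p]}$ takes unit values, $v_\p(\eta(\varpi))=-\sum_\sigma\sw_\sigma$. By transitivity of Jacquet modules, Lemma \ref{lem:hida} applies to $\rho_1$. We obtain
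\[
h\ge\sum_\sigma\sum_{i=n-2m+1}^n\Big(l_{\sigma,i}-\frac{\sw_\sigma}2\Big)
\ge\sum_\sigma\Big(\frac{k_\sigma+1}2+\frac{k_\sigma+3}2\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:small}
If $h<\sum_\sigma(k_\sigma+2)$, there is a test datum with $U\varphi=\alpha\varphi$ and $z_{\varphi,r}=e$.
\end{proposition}

\begin{proof}
On $I_0$, the element $u(Y)$ acts by $\Phi(X)\mapsto\Phi(X+Y)$, and $a\in H$ acts by
\[
\Phi(X)\otimes w\longmapsto|\nu(a)|^{-n/2}\Phi(a_1^{-1}Xa_2)\otimes aw.
\]
By Lemma \ref{lem:open} and equivariance under $\cS$,
\[
\Lambda(\Phi\otimes w)=\phi(w)\int\Phi(X)\psi(-\tr X)\,dX
\]
for a non-zero pairing $\phi:\rho\otimes\rho'\to\eta\circ\det$. Choose $w$ with $\phi(w)=1$, and let $\varphi\in\pi$ be the image of $1_{\mathrm M_n(\cO)}\otimes w$. It is fixed by $N(\cO)$. Since $t$ sends $1_{\mathrm M_n(\cO)}\otimes w$ to $\alpha1_{\mathrm M_n(\p)}\otimes w$, we have $U\varphi=\alpha\varphi$.

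The formulae above show that $W_\varphi$ has the form in Lemma \ref{lem:GJ}, with $\xi(g)=\phi((g,1)w)$ and $\Psi$ a non-zero multiple of $1_{\mathrm M_n(\fd^{-1})}$. Take $r$ large and rescale $\varphi$.
\end{proof}

\subsection{Arbitrary slope}\label{sec:any}

\begin{proposition}\label{prop:any}
For any refinement there are two test data with $e=z_{\varphi,r}+z_{\varphi',r'}$.
\end{proposition}

\begin{proof}
\emph{Large conductors.} The space of functions $W_\varphi$ is non-zero and stable under right translation. Integrating the action of $N$ shows that it is stable under multiplication by $C_c^\infty(\mathrm M_n(F))$. It therefore contains $C_c^\infty(\GL_n(F))$.

So there is $\varphi$ as in Lemma \ref{lem:GJ} with $\Psi$ the indicator function of $x\GL_n(\cO)$, where $x$ generates $\fd^{-1}$. Averaging $\varphi$ over $N(\cO)$ does not change $W_\varphi$. Taking $r$ large and rescaling, we get $z_{\varphi,r}(\chi)=e(\chi)$ when $c(\chi)\ge r$, and $z_{\varphi,r}(\chi)=0$ otherwise.

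\emph{Small conductors.} Fix a character $\chi_0$ of $\cO^\times$. By Theorem \ref{thm:FJ}(i), some vector has $Z^\circ=1$ at all $\chi$ extending $\chi_0$. Now use \eqref{eq:equiv}. Averaging over $\diag(\cO^\times,1,\dots,1)$ against $\chi_0$ makes $Z^\circ$ vanish at all other $\chi$. Applying $\diag(\varpi,1,\dots,1)$ multiplies $Z^\circ$ by $\chi(\varpi)^{-1}$. By Lemma \ref{lem:poly}, and summing over finitely many $\chi_0$, we find $\varphi''$ with $Z^\circ(\varphi'',\chi)=e(\chi)$ when $c(\chi)<r$, and $Z^\circ(\varphi'',\chi)=0$ otherwise.

Choose $r'>r$ such that $\Gamma(r'-1)$ fixes $\varphi''$, and put $\varphi'=(\alpha/q^{n^2})^{r'}g_{r'}^{-1}\varphi''\in\pi^{K(r')}$. Then $z_{\varphi',r'}(\chi)=Z^\circ(\varphi'',\chi)$ when $c(\chi)\le r'$. Suppose instead that $\beta=c(\chi)>r'$. For $y\in1+\mathrm M_n(\p^{\beta-1})$,
\[
g_{r'}g_\beta^{-1}\diag(y,1)g_\beta g_{r'}^{-1}
=u(-1)\begin{pmatrix}y&\varpi^{r'-\beta}(1-y)\\0&1\end{pmatrix}u(1)\in\Gamma(r'-1).
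\]
Thus $\diag(y,1)$ fixes $g_\beta\varphi'$, and \eqref{eq:equiv} gives $z_{\varphi',r'}(\chi)=0$.
\end{proof}

\subsection{The factor at infinity}

Let $K_\infty\subset G(\R)$ be the product of $Z(\R)$ and the standard maximal compact subgroup, and let $L_\infty=K_\infty\cap H(\R)$. Write $\mathfrak g,\mathfrak h,\mathfrak n,\mathfrak k,\mathfrak l$ for the complexified Lie algebras. Choose Hermitian matrices $Y_1,\dots,Y_\sd$ giving a basis of $\mathfrak h/\mathfrak l$, so that $[Y_i,Y_{i'}]\in\mathfrak k$.

For any sign $\epsilon$ and any $\bj\in\J$, the value $L(\pi_\infty\times\epsilon x^\bj,\frac12)=\prod_{\sigma,i}\Gamma_\C(m_{\sigma,i})$ is finite and non-zero. So $Z_{\epsilon,\bj}=Z_\infty(-,\epsilon x^\bj,\frac12)$ is defined, and $Z_{\epsilon,\bj}\otimes v_\bj$ is an $\mathfrak h$-invariant functional on $M=\pi_\infty\otimes V_\lambda^\vee$. For a cocycle $\omega\in\Hom_{K_\infty^\circ}(\wedge^\sd(\mathfrak g/\mathfrak k),M)$, put
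\[
\sZ(\epsilon,\bj)=(Z_{\epsilon,\bj}\otimes v_\bj)\big(\omega(Y_1,\dots,Y_\sd)\big).
\]

\begin{theorem}[{\cite{LT,JST}; see \cite[Thm.~3.8]{Wil}}]\label{thm:NV}
There is $\omega$ such that $\sZ(\epsilon_\chi,\bj)\ne0$ for every $\chi\in\Crit_p(\pi)$, where $\bj$ is the infinity type of $\chi$.
\end{theorem}

We fix such an $\omega$.

\begin{proposition}\label{prop:infty}
The ratio $\sZ(\epsilon,\bj)/e_\infty(\bj)$ is independent of $\bj\in\J$.
\end{proposition}

\begin{proof}
Write $\omega_0=\omega(Y_1,\dots,Y_\sd)$. We first show that
\begin{equation}\label{eq:stokes}
\sum_b\phi_b(X_b\omega_0)=0\qquad\text{for all }\sum_bX_b\otimes\phi_b\in(\mathfrak g\otimes M^*)^{\mathfrak h}.
\end{equation}
Expand $\sum_b\phi_b(d\omega(X_b,Y_1,\dots,Y_\sd))=0$. The terms containing $[Y_i,Y_{i'}]$ vanish. What remains is the left side of \eqref{eq:stokes}, plus
\[
\sum_i(-1)^i\sum_b\phi_b\Big(Y_i\,\omega(X_b,\dots,\widehat Y_i,\dots)+\omega([X_b,Y_i],\dots,\widehat Y_i,\dots)\Big).
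\]
Each inner sum vanishes because the tensor is $Y_i$-invariant. This proves \eqref{eq:stokes}.

Suppose $\bj$ and $\bj'=\bj+1_\sigma$ both lie in $\J$. Let $\mathsf D\in U(\mathfrak n)$ be the determinant of the $n\times n$ array of elementary matrices in the $\sigma$-component of $\mathfrak n$. It acts on $W_\varphi(g)$ as multiplication by $(2\pi\mathrm i)^n\sigma(\det g)$, and on $V_\lambda$ as $\det(\partial/\partial X_\sigma)$. By the Capelli identity \cite{HU}, $\det X\det(\partial/\partial X)$ acts on the matrix coefficients of the representation of highest weight $(\mu_i)$ by $\prod_i(\mu_i+n-i)$. Therefore
\[
Z_{\epsilon,\bj}\circ\mathsf D=(2\pi\mathrm i)^nZ_{\epsilon,\bj'},\qquad
\mathsf Dv_{\bj'}=\Big(\prod_im_{\sigma,i}\Big)v_\bj,
\]
with $m_{\sigma,i}$ computed at $\bj$.

Let $\mathcal M=(Z_{\epsilon,\bj}\circ U(\mathfrak n))\otimes V_\lambda\subset M^*$. The map $\mathfrak n\otimes\mathcal M\to\mathcal M$, $X\otimes\phi\mapsto\phi\circ X$, is a map of semisimple $\mathfrak h$-modules. Since $(Z\otimes v)\circ X=(Z\circ X)\otimes v-Z\otimes Xv$ and $\mathfrak n$ is abelian, its image contains
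\[
(Z_{\epsilon,\bj}\circ\mathsf D)\otimes v_{\bj'}-Z_{\epsilon,\bj}\otimes\mathsf Dv_{\bj'}.
\]
This element is $\mathfrak h$-invariant, so it has an invariant preimage. By \eqref{eq:stokes} it kills $\omega_0$. Thus $(2\pi\mathrm i)^n\sZ(\epsilon,\bj')=\prod_im_{\sigma,i}\cdot\sZ(\epsilon,\bj)$, which is the recursion satisfied by $e_\infty$.
\end{proof}

\section{Cochains and critical $L$-values}

Fix a test datum $(\varphi_\p,r_\p)$ at each $\p|p$, with local factor $z_\p$. Put $\varphi=\otimes\varphi_\p\in\pi_p$ and $K_p=\prod K(r_\p)$. For $\beta\ge r$, let
\[
L_\beta=H(\Q_p)\cap g_\beta K_pg_\beta^{-1}
=\{a\in H(\Z_p):a_1\equiv a_2\equiv1\bmod\varpi^r,\ \ a_1\equiv a_2\bmod\varpi^\beta\}.
\]
Take a principal congruence subgroup $K^p\subset G(\A_f^p)$ fixing $\varphi^{\rm FJ}=\otimes_{v\nmid p\infty}\varphi_v^{\rm FJ}$, and let $L^p=K^p\cap H(\A_f^p)$. As in \cite[\S4.1]{Wil}, we take it deep enough for two conditions to hold. First, $\eta(\det a_2)=1$ on $L^p$. Second, every group $G(\Q)\cap gK^pG(\Z_p)K_\infty g^{-1}$ consists of totally positive scalar units $x$ with $x^{\usw}=1$. These scalars act trivially on all our coefficient modules.

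Give $G(\Q_p)$ and $H(\Q_p)$ the discrete topology, and form
\[
\iota:\widetilde Y=H(\Q)\backslash H(\A)/L^pL_\infty^\circ\longrightarrow
\widetilde S=G(\Q)\backslash G(\A)/K^pK_\infty^\circ.
\]
These are covering spaces of the manifolds $Y=\widetilde Y/L_r$ and $S=\widetilde S/K_p$. The manifold $Y$ has dimension $\sd$, and is oriented by $Y_1\wedge\dots\wedge Y_\sd$. The maps $\widetilde Y/L_\beta\to S$, $y\mapsto\iota(y)g_\beta$, are proper \cite[Lem.~2.7]{Ash}.

Groups act on cochains by $(gc)(s)=g\cdot c(sg)$. For a $K_p$-module $\mathscr M$, let $C_c^\bullet(S,\mathscr M)$ be the complex of $K_p$-invariant $\mathscr M$-valued smooth singular cochains on $\widetilde S$ with compact support in $S$. It is exact in $\mathscr M$, and computes compactly supported cohomology. Define $C_c^\bullet(Y,-)$ in the same way. The operators $U_\p^\circ=\lambda(t_\p)U_\p$ act on the complex $C_c^\bullet(S,V_\lambda^{\circ\vee})$, and they commute.

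Let $\Omega_c^\bullet\subset\Omega_{\rm fd}^\bullet$ be the compactly supported and the fast decreasing $V_\lambda^\vee(\C)$-valued forms on $S$. By de Rham's theorem and \cite[Thm.~5.2]{Bor}, we have quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
C_c^\bullet(S,V_\lambda^{\circ\vee})\otimes_{\cO_E}\C\longrightarrow C_c^\bullet(S,V_\lambda^\vee(\C))
\longleftarrow\Omega_c^\bullet\longrightarrow\Omega_{\rm fd}^\bullet
\end{equation}
commuting with every $U_\p^\circ$. Each $\varphi'\in\pi_p$ gives a closed, fast decreasing form on $\widetilde S$, namely
\[
\Theta_{\varphi'}(g)=g_p^{-1}g_\infty\cdot(\omega\otimes\varphi^{\rm FJ}\otimes\varphi')(g).
\]
The map $\varphi'\mapsto\Theta_{\varphi'}$ is $G(\Q_p)$-equivariant.

\begin{lemma}\label{lem:period}
There is $C_0\neq0$ with the following property. If $\chi\in\Crit_p(\pi)$ has infinity type $\bj$, and $L_r$ acts on $\varphi'\in\pi_p$ by $\tilde\chi_p^{-1}$, then
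\[
\int_Y\tilde\chi_{[p]}\,\langle\iota^*\Theta_{\varphi'},v_\bj\rangle
=C_0\,\sZ(\epsilon_\chi,\bj)\,Z_p^\circ(\varphi',\chi_p)\,L(\pi,\chi).
\]
\end{lemma}

\begin{proof}
For $a\in H(\A)$ we have $\tilde\chi_{[p]}(a)\,a_\infty^{-1}a_pv_\bj=\tilde\chi(a)v_\bj$. So the integrand, evaluated on $Y_1\wedge\dots\wedge Y_\sd$, is $\tilde\chi$ times the cusp form $\langle\omega(Y_1,\dots,Y_\sd),v_\bj\rangle\otimes\varphi^{\rm FJ}\otimes\varphi'$. This function is $Z(\A)$-invariant, and Theorem \ref{thm:FJ} computes its integral.
\end{proof}

As usual (cf.\ \cite[\S4.2]{Wil}), Stokes' theorem shows that such integrals of fast decreasing forms depend only on their classes in compactly supported cohomology.

\section{Evaluation maps on cochains}

\subsection{Definition and basic properties}
Let $\sU_\beta=1+\varpi^\beta\cO_p$ and $\sU=\sU_r$. Let $\cP_\beta$ be the space of functions $f:\sU\to E$ that agree on each coset $x\sU_\beta$ with an element $f_x\in\cW$. Let $\cP_\beta^\circ$ be the lattice of $\cO_E$-valued functions in it. The group $L_r$ acts on both by \eqref{eq:action}. For a $K_p$-invariant $V_\lambda^\vee$-valued cochain $c$, a simplex $s$ in $\widetilde Y$, and $f\in\cP_\beta$, define
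\[
(\Ev_\beta c)(s)(f)=\lambda(t^\beta)\sum_{\ell\in L_r/L_\beta}\big\langle(\ell g_\beta c)(\iota s),\,v[f_{\nu(\ell)}]\big\rangle.
\]
This is well defined, because $L_\beta$ fixes $g_\beta c$ and $\nu(L_\beta)\subset\sU_\beta$. The same formula applies to differential forms, compatibly with \eqref{eq:zigzag}.

\begin{lemma}\label{lem:Ev}
The map $\Ev_\beta$ is a map of complexes $C_c^\bullet(S,V_\lambda^{\circ\vee})\to C_c^\bullet(Y,\cP_\beta^{\circ\vee})$. On cochains it satisfies
\[
(\Ev_{\beta+1_\p}c)|_{\cP_\beta}=\Ev_\beta(U_\p^\circ c).
\]
\end{lemma}

\begin{proof}
For $a\in L_r$ we have $(a^{-1}f)_{\nu(\ell)}=a^{-1}(f_{\nu(a\ell)})$. Reindexing the sum gives $L_r$-invariance. Compactness of the support follows from properness.

For integrality, put $P=(\ell^{-1}f)_1$. The $\ell$-th term pairs $c(\iota(s)\ell g_\beta)$ with the vector
\[
\big(\lambda(t^\beta)g_\beta^{-1}v[P]\big)(X)=P(\det(1+\varpi^\beta X))\,\tau(1+\varpi^\beta X).
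\]
If $f\in\cP_\beta^\circ$, this vector lies in $V_\lambda^\circ$.

Finally, $L_\beta/L_{\beta+1_\p}$ is represented by the elements $\ell_X=(1-\varpi_\p^{\beta_\p}X,1)$, for $X\in\mathrm M_n(\cO_\p/\p)$. Multiplying matrices gives $\ell_Xg_{\beta+1_\p}=g_\beta u(X)t_\p\ell_X$. As $\ell_X\in K_p$, we get $\sum_X\ell_Xg_{\beta+1_\p}c=g_\beta U_\p c$.
\end{proof}

Let $\chi\in\Crit_p(\pi)$ and $\beta=\max(r,c(\chi))$. Then $\chi_{[p]}|_{\sU}$ lies in $\cP_\beta\otimes\C$, and $a\mapsto\tilde\chi_{[p]}(a)\chi_{[p]}|_\sU$ is a global section $\mathbf f_\chi$ of the corresponding local system on $Y$.

\begin{lemma}\label{lem:value}
There is $C_1\ne0$, independent of $\chi$, such that
\[
\int_Y\langle\Ev_\beta\Theta_\varphi,\mathbf f_\chi\rangle
=C_1(\alpha^\circ)^\beta\,\sZ(\epsilon_\chi,\bj)\prod_\p z_\p(\chi_\p)\,L(\pi,\chi).
\]
\end{lemma}

\begin{proof}
The integrand is $\lambda(t^\beta)\tilde\chi_{[p]}\langle\iota^*\Theta_{\varphi'},v_\bj\rangle$, where $\varphi'=\sum_\ell\chi_p(\nu(\ell))\,\ell g_\beta\varphi$. By \eqref{eq:equiv}, $Z_p^\circ(\varphi',\chi_p)=q^{n^2(\beta-r)}Z_p^\circ(g_\beta\varphi,\chi_p)$. Now apply Lemma \ref{lem:period}.
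\end{proof}

\subsection{Lifting to the local units}
The cohomology class of $\Ev_\beta\Theta_\varphi$ determines functionals on $\cP_\beta$ only modulo the action of global units. We need to lift them in a way that is both bounded and compatible in $\beta$.

\begin{proposition}\label{prop:lift}
Let $T$ be a set of primes above $p$ such that $U_\p\varphi_\p=\alpha_\p\varphi_\p$ for $\p\in T$. There are $C_2\ne0$, finitely many $\delta\in H(\A)$, and functionals $\mu_{\delta,\beta}\in\cP_\beta^{\circ\vee}$ for $\beta\ge r$, such that:
\begin{enumerate}[(i)]
\item $\mu_{\delta,\beta+1_\p}|_{\cP_\beta}=\alpha_\p^\circ\mu_{\delta,\beta}$ for all $\p\in T$;
\item for $\chi\in\Crit_p(\pi)$ and $\beta=\max(r,c(\chi))$,
\[
\sum_\delta\tilde\chi_{[p]}(\delta)\,\mu_{\delta,\beta}(\chi_{[p]})
=C_2(\alpha^\circ)^\beta\,\sZ(\epsilon_\chi,\bj)\prod_\p z_\p(\chi_\p)\,L(\pi,\chi).
\]
\end{enumerate}
\end{proposition}

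\begin{proof}
Suppose a complex $C^\bullet$ has commuting operators $R_\p$, for $\p\in T$. Write $\Kos(C^\bullet)$ for the total cohomological Koszul complex of the $R_\p-\alpha_\p^\circ$. This construction preserves quasi-isomorphisms, and there is a natural projection $\Kos(C^\bullet)\to C^\bullet$.

\emph{Step 1.} Take $R_\p=U_\p^\circ$ in \eqref{eq:zigzag}. The form $\Theta_\varphi$ is closed and is killed by each $U_\p^\circ-\alpha_\p^\circ$, so it is a cocycle of $\Kos(\Omega_{\rm fd}^\bullet)$. Recall that $\C=\overline\Q_p$. After enlarging $E$, some multiple $p^b[\Theta_\varphi]$ therefore comes from a class
\[
\theta\in\mathrm H^\sd\big(\Kos C_c^\bullet(S,V_\lambda^{\circ\vee})\big).
\]

\emph{Step 2.} Let $\mathscr B=\prod_{\beta\ge r}\cP_\beta^{\circ\vee}$, with operators $(R_\p\mu)_\beta=\mu_{\beta+1_\p}|_{\cP_\beta}$. Let $\mathscr D\subset\mathscr B$ be the submodule defined by (i). We claim that $\Kos(\mathscr B)$ is a resolution of $\mathscr D$.

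The lattices $\cP_{\p,m}^\circ$, defined at a single prime, are saturated in the module of all $\cO_E$-valued functions. Hence $\cP_\beta^\circ=\bigotimes_\p\cP_{\p,\beta_\p}^\circ$, and each inclusion $\cP_{\p,m}^\circ\subset\cP_{\p,m+1}^\circ$ splits. Choosing complements shows that $\bigoplus_\beta\cP_\beta^\circ$ is free over $\cO_E[X_\p:\p|p]$, where $X_\p$ acts by the inclusions $\cP_\beta^\circ\to\cP_{\beta+1_\p}^\circ$. Its Koszul complex for the $X_\p-\alpha_\p^\circ$, $\p\in T$, is thus a free resolution of a free $\cO_E$-module. Dualising proves the claim.

\emph{Step 3.} By Lemma \ref{lem:Ev}, the family $(\Ev_\beta)_\beta$ carries $\theta$ to a class in the last of the complexes
\[
C_c^\bullet(Y,\mathscr D)\longrightarrow\Kos C_c^\bullet(Y,\mathscr B)\longrightarrow
\Kos\prod_\beta C_c^\bullet(Y,\cP_\beta^{\circ\vee}).
\]
The first arrow is a quasi-isomorphism by Step 2. So is the second, because $\mathrm H_c^\bullet(Y,-)$ commutes with products. Indeed, by Poincar\'e duality it is the homology of finitely many arithmetic groups, and these have type $\mathrm{FP}_\infty$ \cite{BS}.

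We obtain a class in $\mathrm H_c^\sd(Y,\mathscr D)$ whose $\beta$-component, over $\C$, is $p^b[\Ev_\beta\Theta_\varphi]$ for every $\beta$. Its Poincar\'e dual in $\mathrm H_0(Y,\mathscr D)$ is represented by a finite sum $\sum_\delta[\delta]\otimes(\mu_{\delta,\beta})_\beta$. Then (i) holds by the definition of $\mathscr D$. Pairing with $\mathbf f_\chi$ and using Lemma \ref{lem:value} gives (ii).
\end{proof}

\section{$p$-adic interpolation}

Let $\cP=\bigcup_\beta\cP_\beta=C^\infty(\sU,E)\otimes\cW$. Multiplication by $\prod_\sigma\sigma(x)^{\lambda_{\sigma,n}}$ preserves all our norms. In this section we may therefore regard $\cW$ as the space of polynomials of degree at most $k_\sigma$ in each $\sigma(x)$.

On polynomials of bounded degree in the $\sigma(x)$, $\sigma\in\Sigma(\p)$, the supremum norm on $x_0+\p^m$ is equivalent to the Gauss norm in the variables $\sigma((x-x_0)/\varpi_\p^m)$. The equivalence is uniform in $x_0$ and $m$. So if $P$ has total degree at most $k$, and $m\le b$, then
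\begin{equation}\label{eq:balls}
\sup_{x_0+\p^m}|P|_p\le C_k\,|\varpi_\p|_p^{-k(b-m)}\sup_{x_0+\p^b}|P|_p.
\end{equation}

\subsection{Separating conductors}
Put $\kappa_\p=\sum_{\sigma\in\Sigma(\p)}(k_\sigma+1)$.

\begin{lemma}\label{lem:glue}
Let $\mu_\beta\in\cP_\beta^{\circ\vee}$ satisfy Proposition \ref{prop:lift}(i), and suppose $h_\p\ge\kappa_\p$ for all $\p\notin T$. There is a functional $\mu$ on $\cP$ such that
\begin{equation}\label{eq:bound}
|\mu(f)|_p\le C\,|(\alpha^\circ)^{-\beta}|_p\,\|f\|_\infty\qquad(\beta\ge r,\ f\in\cP_\beta),
\end{equation}
and $\mu(\chi_{[p]})=(\alpha^\circ)^{-\beta}\mu_\beta(\chi_{[p]})$ for $\chi\in\Crit_p(\pi)$ and $\beta=\max(r,c(\chi))$.
\end{lemma}

\begin{proof}
For $m\ge r_\p$, let $A_{\p,m}$ be the operator on $C^\infty(\sU,E)\otimes\cW$ that averages the first factor over $1+\p^m$. Set $A_{\p,r_\p-1}=0$. Put $\Delta_\beta=\prod_\p(A_{\p,\beta_\p}-A_{\p,\beta_\p-1})$, which maps $\cP$ to $\cP_\beta$, and define
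\[
\mu(f)=\sum_{\beta'\ge r}(\alpha^\circ)^{-\beta'}\mu_{\beta'}(\Delta_{\beta'}f).
\]
For $f\in\cP_\beta$, only the terms with $\beta'\le\beta$ are non-zero. The operator $\Delta_{\beta'}$ fixes $\chi_{[p]}$ if $\beta'=\max(r,c(\chi))$, and kills it otherwise. This gives the stated values.

Let $f\in\cP_\beta$ and $m\le\beta_\p$. Then $(A_{\p,m}f)(x)$ is the average of the $q_\p^{\beta_\p-m}$ values $f_{xy}(x)$, for $y\in(1+\p^m)/(1+\p^{\beta_\p})$. Since $v_\p(q_\p)=\#\Sigma(\p)$, the estimate \eqref{eq:balls} gives
\[
\|A_{\p,m}f\|_\infty\le C\,|\varpi_\p|_p^{-\kappa_\p(\beta_\p-m)}\|f\|_\infty.
\]
For $\p\in T$, compatibility lets us replace $\beta_\p'$ by $\beta_\p$ in $(\alpha^\circ)^{-\beta'}\mu_{\beta'}$. The sum over $\beta_\p'$ then telescopes, and $\p$ contributes $|\varpi_\p|_p^{-h_\p\beta_\p}$ to the bound. For $\p\notin T$, the contribution to each term is at most
\[
C\,|\varpi_\p|_p^{-h_\p\beta_\p'-\kappa_\p(\beta_\p-\beta_\p')}\le C\,|\varpi_\p|_p^{-h_\p\beta_\p}.
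\]
This proves \eqref{eq:bound}.
\end{proof}

\subsection{Extension to locally analytic functions}

\begin{lemma}\label{lem:extend}
Every functional on $\cP$ satisfying \eqref{eq:bound} extends to a distribution on $\sU$ of growth $(h_\p)$.
\end{lemma}

\begin{proof}
First work at a single prime, and drop it from the notation. Give $\cP$ the seminorm
\[
\|f\|=\inf\Big\{\max_m|\varpi|_p^{-hm}\|f^{(m)}\|_\infty:f=\sum_mf^{(m)},\ f^{(m)}\in\cP_m\Big\},
\]
where the sums are finite. Let $\widehat\cP$ be the separated completion. We construct a linear map $\Pi:\bigcup_b\cA_b\to\widehat\cP$ that extends the natural map on $\cP$ and satisfies
\begin{equation}\label{eq:Pi}
\|\Pi f\|\le C\,|\varpi|_p^{-hb}\|f\|_b.
\end{equation}

Call a coset of $\sU_m$ in $\sU$ a \emph{ball of level $m$}, and choose a point $x_B$ in each ball $B$. Let $B^-$ be the ball of one lower level containing $B$. Let $\cQ_b$ be the space of functions that are polynomial of total degree at most $\lfloor h\rfloor$ on each ball of level $b$. For $f\in\cQ_b$, let $f_B$ be the polynomial giving $f$ near $x_B$, and put $f_{B^-}=0$ if $B=\sU$. Then
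\[
f=\sum_B1_B\cdot(f_B-f_{B^-}),
\]
and only balls of level at most $b$ contribute. Expand each $f_B-f_{B^-}$ in the variables $\sigma(x-x_B)$, and delete the monomials whose degree in some $\sigma$ exceeds $k_\sigma$. Call the resulting sum $\Pi_0f\in\cP$.

The map $\Pi_0$ is linear, independent of $b$, and the identity on $\cP\cap\cQ_b$. Deleting monomials is uniformly bounded for the supremum norm on $B$. So, by \eqref{eq:balls}, a term of level $m$ has supremum norm at most $C|\varpi|_p^{-h(b-m)}\|f\|_\infty$. Hence
\[
\|\Pi_0f\|\le C\,|\varpi|_p^{-hb}\|f\|_\infty.
\]

Now let $f\in\cA_b$ and $m\ge b$. Let $\Tay_mf\in\cQ_m$ be given, on each ball $B$ of level $m$, by the Taylor polynomial of degree $\lfloor h\rfloor$ at $x_B$. Then
\[
\|f-\Tay_mf\|_\infty\le C\,|\varpi|_p^{(\lfloor h\rfloor+1)(m-b)}\|f\|_b.
\]
Apply the bound for $\Pi_0$ to $\Tay_bf$ and to the differences $\Tay_{m+1}f-\Tay_mf$. As $\lfloor h\rfloor+1>h$, the limit $\Pi f=\lim_m\Pi_0\Tay_mf$ exists and satisfies \eqref{eq:Pi}. If $f\in\cP$, then $\Tay_mf\in\cP\cap\cQ_m$ and $\|f-\Tay_mf\|\to0$. So $\Pi f$ is the image of $f$, as required.

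Return to the set of all primes. By \eqref{eq:bound}, $\mu$ defines a bounded multilinear form on $\prod_\p\widehat\cP_\p$. Compose it with the maps $\Pi_\p$. Since $\cA_\beta(\sU)=\widehat\bigotimes_\p\cA_{\p,\beta_\p}$, we obtain compatible functionals on the spaces $\cA_\beta(\sU)$. They extend $\mu$, and have the required growth by \eqref{eq:Pi}.
\end{proof}

\section{The $p$-adic $L$-function}

\subsection{Proof of Theorem \ref{thm:A}}
Let $T=\{\p:h_\p<\kappa_\p\}$. At $\p\in T$, take the test datum of Proposition \ref{prop:small}. At each $\p\notin T$, take one of the two test data of Proposition \ref{prop:any}. Proposition \ref{prop:lift} gives families $(\mu_{\delta,\beta})_\beta$. Lemmas \ref{lem:glue} and \ref{lem:extend} turn these into distributions $\mu_\delta$ on $\sU$ of growth $(h_\p)$. For $f$ locally analytic on $\Gal_p$, put
\[
\mu(f)=C_2^{-1}\sum_\delta\eta_{[p]}(\det\delta_2)^{-1}\,\mu_\delta\big(x\mapsto f(\nu(\delta)x)\big).
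\]
This has growth $(h_\p)$, and for $\chi\in\Crit_p(\pi)$ it satisfies
\[
\mu(\chi_{[p]})=\sZ(\epsilon_\chi,\bj)\prod_\p z_\p(\chi_\p)\,L(\pi,\chi).
\]
Summing over the choices made at the primes outside $T$ replaces $\prod z_\p$ by $\prod e_\p$.

By Proposition \ref{prop:infty} we have $\sZ(\epsilon,\bj)=c_\epsilon e_\infty(\bj)$, and by Theorem \ref{thm:NV} we have $c_\epsilon\ne0$ for every sign that occurs. The restriction of $\chi_{[p]}$ to $\pi_0(F_\infty^\times)$ is $\epsilon_\chi$. So convolution with a suitable element of $E[\pi_0(F_\infty^\times)]$ multiplies the value at $\chi$ by $(c_{\epsilon_\chi}\Omega_\pi^{\epsilon_\chi})^{-1}$, and it preserves growth. The result is the required distribution $L_p(\tilde\pi)$. \qed

\begin{remark}
The argument also applies at a prime where $\pi_\p$ has no $Q$-refinement, for example a supercuspidal prime. Take any irreducible representation $\rho_\p$ of $\GL_n(F_\p)$ with $h_\p\ge\kappa_\p$, and redefine $e_\p(\chi_\p)=\varepsilon(\rho_\p\times\chi_\p,\psi_\p,\frac12)^{-1}$. This satisfies Lemma \ref{lem:poly}, and agrees with the original expression for large conductors. Proposition \ref{prop:any} uses nothing more, so (a) and (b) hold with this factor at $\p$.
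\end{remark}

\subsection{Unicity: proof of Theorem \ref{thm:B}}
Let $F_0$ be the largest subfield of $F$ that is totally real or CM. By \cite{Wei}, $\bj$ is an infinity type if and only if $j_\sigma$ depends only on $\sigma|_{F_0}$ and $j_\sigma+j_{\bar\sigma}$ is constant. Each infinity type occurs with $p$-power conductor. Indeed $x^\bj$ is a root of unity for $x\in\cO_F^\times$, so it equals $1$ if $x$ is close enough to $1$ in $\cO_p$.

Let $J\subset\J$ be the set of infinity types in $\J$. It is non-empty. If $F_0$ is totally real, round every $-\sw_\sigma/2$ down. Otherwise, round down over a CM type of $F_0$ and up over its conjugate.

Differentiating $\chi_{[p]}$ identifies infinity types with points of the dual $\mathfrak X$ of $\mathrm{Lie}(\Gal_p)\otimes\overline\Q_p$. This is a subspace of $\overline\Q_p^{\,\Sigma}$.

\begin{lemma}
The least degree of a non-zero polynomial on $\mathfrak X$ vanishing on $J$ is $d$.
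\end{lemma}

\begin{proof}
Let $r_2$ denote the number of complex places. The dimension of $\mathfrak X$ is $1+r_2(F)$ plus the Leopoldt defect, and the infinity types span a subspace of dimension $1+r_2(F_0)$. Unless $F=F_0$ and the defect is zero, this subspace is proper. The least degree is then $1$.

In the remaining cases, let $k=\min k_\sigma$, attained at $\sigma_0$, and put $y_\sigma=j_\sigma+\lambda_{\sigma,n}$. The polynomial $\prod_{i=0}^k(y_{\sigma_0}-i)$ vanishes on $J$. If $F$ is totally real, then $J$ consists of $k+1$ points on the line $\mathfrak X$, and we are done.

If $F$ is CM, choose a CM type $\Phi$ and put $y_0=-(j_\sigma+j_{\bar\sigma}+\sw)$. Then $y_0$ and the $y_\sigma$, $\sigma\in\Phi$, are affine coordinates on $\mathfrak X$. By \eqref{eq:pure}, $k_{\bar\sigma}=k_\sigma$ and $y_{\bar\sigma}=k_\sigma-y_0-y_\sigma$. So $J$ contains every point whose coordinates are non-negative integers with sum at most $k$. No non-zero polynomial of degree at most $k$ vanishes on all these points.
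\end{proof}

Suppose $h\ge d$. A polynomial of degree $d$ on $\mathfrak X$ vanishing on $J$ is an invariant differential operator on $\Gal_p$. Applying it and evaluating at the identity gives a non-zero distribution of order $d$ that kills $\Crit_p(\pi)$. So unicity fails.

Suppose $h<d$, and let $\mu$ have order $h$ and kill $\Crit_p(\pi)$. Choose $\chi_\bj\in\Crit_p(\pi)$ of each type $\bj\in J$. By the lemma and duality, the $\lfloor h\rfloor$-jets of the $\chi_{\bj,[p]}$ at the identity span the space of all $\lfloor h\rfloor$-jets.

Let $f$ be locally analytic, and let $\mathscr G_m$ be the image of $1+p^m\cO_p$ in $\Gal_p$. On each coset of $\mathscr G_m$, choose a combination of the $\chi_{\bj,[p]}$ with the same $\lfloor h\rfloor$-jet as $f$ at one point. By compactness, the coefficients can be bounded independently of $m$ and the coset. The resulting function $f^{(m)}$ is a combination of finite order twists of the $\chi_{\bj,[p]}$, so $\mu(f^{(m)})=0$. For $\varpi^\beta\cO_p=p^m\cO_p$, Taylor expansion gives $\|f-f^{(m)}\|_\beta=O(p^{-m(\lfloor h\rfloor+1)})$. Hence $|\mu(f)|_p=O(p^{m(h-\lfloor h\rfloor-1)})$, and letting $m\to\infty$ gives $\mu=0$. \qed

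\end{document}
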